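\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Thm}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Ass}{Assumption}
\newtheorem{Def}{Definition}
\newtheorem{Claim}{Claim}

\title{Dynamic Competition for Attention:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This note gives a short proof of the main theorem of \citet{knoepfle2024}: senders with substitutable information who compete for attention transmit all of it, and each earns attention proportional to its residual value. One telescoping sum delivers a sender's payoff, the upper bound on her deviations and the lower bound across equilibria. The environment and assumptions are those of the original. The theorem's last clause, that the equilibrium is receiver-preferred, is false as stated. I give a counterexample and prove the clause under a termination property that the original argument takes for granted. Like the original, the proof does not construct full continuation equilibria after off-path partial disclosures.
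\end{abstract}

\section{Introduction}

A provider of information who is paid in attention collects her revenue one visit at a time. Between two visits, a rival may reveal something that changes what her information is worth. \citet[Theorem~2]{knoepfle2024} finds that this competition has a simple outcome when the senders' information is substitutable. Each sender offers lotteries between revealing everything and revealing nothing, and the attention she collects is proportional to her marginal contribution.

Because the revelation probabilities move with the belief, the original proof writes a sender's expected attention as an infinite sum of products of random probabilities. It estimates this sum using a submartingale, optional sampling at successive visits, and martingale convergence. Deviations are then treated by a separate argument.

The proof below replaces these steps by one identity. Define a sender's residual value at \emph{every} belief, including beliefs reached after she has disclosed part of her information. In expectation, this stock is depleted only by her own experiments. If each visit depletes it by exactly the attention cost $c$, she receives the stock divided by $c$. If the receiver insists on at least $c$ per visit, no deviation earns her more. If she can sell the whole stock at no more than $c+\varepsilon$ per visit, she secures nearly as much. The receiver's incentives follow from an induction over the senders. The whole proof is in Appendix~\ref{app:proofs} and uses no result of the original paper.

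The theorem proved here departs from a literal reading of the original statement in two respects.

First, the receiver-preferred property is proved among equilibria in which the receiver eventually stops even if one sender deviates. The original proof infers this from receiver optimality. The inference fails, and so does the unqualified conclusion: in Proposition~\ref{pro:counter}, another perfect Bayesian equilibrium gives the receiver strictly more.

Second, the original constructs no continuation equilibrium after a sender deviates to a partial disclosure. I verify the receiver's and the deviator's incentives at those histories, but not those of her rivals. Proposition~\ref{pro:pbe} shows that the remaining constraints can be met if the game has any perfect Bayesian equilibrium that terminates from every history. I do not prove that one always exists.

\paragraph{Related Literature.}
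The model of \textbf{competition for attention}, the substitutes condition and the on-path strategies are due to \citet{knoepfle2024}; an earlier version is \citet{knoepfle2020}. I know of no proof by other authors. I retain three of his ideas: a residual value is a martingale while rivals are consulted, the receiver can ignore a deviator, and a slightly improved offer keeps him from stopping. The new step is to track the residual value through the sender's own arbitrary experiments. The resulting identity is of the kind introduced by \citet{wald1944}. The verification arguments are standard in dynamic programming \citep{strauch1966,blackwell1967}.

Marginal-contribution payoffs are familiar from \textbf{price competition}. See \citet{tauman1997} and \citet{babaioff2014} for static markets, and \citet{bergemann1996,bergemann2006} for dynamic ones. The buyer's indifference between the chosen seller and his best alternative is central to the dynamic papers, and it drives Proposition~\ref{pro:pbe}(i) below. Related notions of \textbf{informational substitutes} appear in \citet{borgers2013} and \citet{chen2017}.

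\section{Model}

\subsection{Environment}

There are a receiver and senders $i\in N=\{1,\dots,n\}$. The state $\bw=(\w_0,\w_1,\dots,\w_n)$ lies in a product of Polish spaces and has an arbitrary common prior $\mu^0$. No player observes it. Write $\bw_S=(\w_j)_{j\in S}$ for $S\subseteq N$, and $\bw_{-i}=\bw_{N\setminus\{i\}}$. The receiver's utility $u(a,\bw)$ is bounded and continuous, and he has an optimal action at each belief.

In each round $t=0,1,\dots$, the senders simultaneously offer experiments. An experiment of sender $i$ is a Markov kernel from her component $\w_i$ to a Polish message space $M$. The receiver either stops and acts ($d_t=0$), or pays $c>0$ to consult one sender ($d_t=i$). Offers, choices and the message of the consulted experiment are public.

The \emph{All-or-Nothing} (AoN) experiment with probability $\ell\in[0,1]$ reveals $\w_i$ with probability $\ell$, independently of the state, and otherwise sends a blank message. The space $M$ is large enough to allow these experiments.

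\subsection{Strategies, payoffs, equilibrium concept}

Strategies are measurable, possibly randomised, functions of the public history. Sender $i$'s payoff is the number $T_i$ of rounds in which she is consulted. The receiver's payoff is $u(a,\bw)-c\tau$, where $\tau=\sum_iT_i$. On and off the path, the belief $\mu^t$ is updated by Bayes' rule from the consulted experiments alone. As usual, statements about posteriors hold for almost every message.

Call a sender \emph{regular} at a history if every experiment consulted from her so far was AoN. A regular sender is \emph{revealed} if one of them succeeded, and \emph{unrevealed} otherwise. A history is regular if all senders are.

In a perfect Bayesian equilibrium (PBE), every strategy is optimal at every history. \citet{knoepfle2024} adopts this concept and verifies his profile at regular histories. Here, an \textbf{equilibrium} is a profile in which the receiver's strategy is optimal at every history, and each sender's strategy is optimal at every history at which her rivals are regular. Deviations may use arbitrary experiments for arbitrarily many rounds. Every PBE is an equilibrium in this sense.

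An equilibrium \emph{terminates} from a history if, from there, the receiver stops almost surely whenever at most one sender deviates and everyone else conforms. It is \textbf{terminating} if it terminates from the initial history.

\section{Updating and the residual value of information}

Let $U(\mu)=\max_a\E_\mu[u(a,\bw)]$ be the utility from stopping at belief $\mu$. The expected utility from first learning $\bw_S$ for free is
\[
U_S(\mu)=\E_\mu\big[U\big(\mu(\cdot\mid\bw_S)\big)\big].
\]
The value of component $i$ is $\bar v(\tilde\w_i\mid\mu)=U_{\{i\}}(\mu)-U(\mu)$. Its value at the belief $\mu^0(\cdot\mid\bw_{-i})$ is written $\bar v(\tilde\w_i\mid\bw_{-i})$.

At any belief, define sender $i$'s \emph{residual value} $p_i$ and the receiver's \emph{remainder} $R$ by
\[
p_i=U_N-U_{N\setminus\{i\}},\qquad R=U_N-\sum_{j\in N}p_j .
\]
If an experiment of sender $i$ moves the belief from $\mu$ to the random posterior $\mu'$, its \emph{yield} is
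\[
g=\E\big[U_{N\setminus\{i\}}(\mu')\big]-U_{N\setminus\{i\}}(\mu).
\]
This is its value to a receiver who will also learn $\bw_{-i}$. Both $p_i$ and $g$ are bounded, and they are non-negative because information never hurts a decision maker. Once $\w_i$ is known, both are zero.

\begin{Le}\label{le:account}
\textup{(a)} An experiment of sender $i$ with yield $g$ leaves $U_N$ and each $p_j$, $j\ne i$, unchanged in expectation, and
\[
\E[p_i(\mu')]=p_i(\mu)-g,\qquad \E[R(\mu')]=R(\mu)+g .
\]
The AoN experiment with probability $\ell$ has yield $\ell\,p_i(\mu)$.

\textup{(b)} Let $g_t$ be the yield of the experiment consulted in round $t$. From any history with belief $\mu$, and under any strategies,
\begin{equation}\label{eq:account}
\E\Big[\sum_{t}\one_{\{d_t=i\}}\,g_t\Big]\le p_i(\mu),
\end{equation}
with equality if $\w_i$ is almost surely revealed in finite time.
\end{Le}

\section{Multiple senders}

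\subsection{Equilibrium analysis}

The two hypotheses are Assumption~2 and Definition~2 of \citet{knoepfle2024}.

\begin{Ass}\label{ass}
$c<\bar v(\tilde\w_i\mid\bw_{-i})$ for every $i$ and every $\bw_{-i}$ in the support of the prior.
\end{Ass}

Say that $\mu$ contains no direct information from $i$ if $\mu(\cdot\mid\bw_{-i})=\mu^0(\cdot\mid\bw_{-i})$.\footnote{The original expresses this through likelihood ratios. Here, as there, the condition is used only at beliefs generated by the experiments of $i$'s rivals.}

\begin{Def}
The components are substitutes if, for every $i$ and every belief $\mu$ with no direct information from $i$,
\begin{equation}\label{eq:SU}
\bar v(\tilde\w_i\mid\mu)\ge\E_\mu\big[\bar v(\tilde\w_i\mid\bw_{-i})\big].\tag{SU}
\end{equation}
\end{Def}

While sender $i$ is unrevealed, past messages are independent of the state given $\bw_{-i}$, whatever experiments her rivals have used. The belief then contains no direct information from her, so
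\begin{equation}\label{eq:key}
c\;<\;p_i(\mu)=\E_\mu\big[\bar v(\tilde\w_i\mid\bw_{-i})\big]\;\le\;\bar v(\tilde\w_i\mid\mu)
\qquad\text{if $i$ is unrevealed.}
\end{equation}
The hypotheses enter the proof only through \eqref{eq:key}.

\begin{Thm}\label{thm}
Suppose that Assumption~\ref{ass} holds and the components are substitutes. There is a terminating equilibrium with the following properties.
\begin{enumerate}
\item[\textup{(i)}] At each regular history with belief $\mu$, every unrevealed sender $i$ offers the AoN experiment with probability
\[
\lambda_i^*(\mu)=\frac{c}{\E_\mu\big[\bar v(\tilde\w_i\mid\bw_{-i})\big]}.
\]
The receiver is indifferent among these offers. He consults them until all components are revealed, and the order can be prescribed arbitrarily.
\item[\textup{(ii)}] Sender $i$ expects $p_i(\mu^0)/c=\E_{\mu^0}[\bar v(\tilde\w_i\mid\bw_{-i})]/c$, and the receiver expects
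\[
R(\mu^0)=U_N(\mu^0)-\sum_{i\in N}\E_{\mu^0}\big[\bar v(\tilde\w_i\mid\bw_{-i})\big].
\]
\item[\textup{(iii)}] No terminating equilibrium, and in particular no terminating PBE, gives a sender less or the receiver more.
\end{enumerate}
\end{Thm}

The receiver's continuation value in this equilibrium is $R$. By Lemma~\ref{le:account}(a), an offer with yield $g$ is therefore worth $R+g-c$ to him, and he accepts it only if $g\ge c$. However elaborate a sender's experiments are, \eqref{eq:account} then caps her attention at $p_i/c$.

\subsection{Perpetual waiting and off-path play}

The next two results concern the scope of Theorem~\ref{thm} and are not used in its proof.

A receiver who best responded to a sender's deviating strategy would stop almost surely, and the original proof reasons in this way. In a PBE, however, he best responds to her equilibrium strategy. He may keep consulting a rival's blank experiment, expecting in every round that the deviation is about to end.

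\begin{Pro}\label{pro:counter}
There is an environment with two senders, satisfying Assumption~\ref{ass} and \eqref{eq:SU}, with a pure PBE in which both senders earn strictly less, and the receiver strictly more, than in Theorem~\ref{thm}.
\end{Pro}

Termination thus cannot be dropped from part (iii). It does hold automatically in \emph{Markov} PBE, where strategies are pure, offers depend only on the belief, and the receiver's choice depends only on the belief and the current offers.

\begin{Pro}\label{pro:pbe}
\textup{(i)} If $M$ is infinite, every Markov PBE terminates from every history.

\textup{(ii)} If some PBE terminates from every history, then the equilibrium in Theorem~\ref{thm} can be taken to be a PBE.
\end{Pro}

\section{Concluding remarks}

Expected attention can be found by counting the residual value a sender gives up, without computing the distribution of her visits. Lemma~\ref{le:account} needs no assumption on externalities, so it may also be useful when components are complements. Whether a PBE always exists remains open. After a partial disclosure, neither inequality in \eqref{eq:key} need hold for the sender who made it, and the continuation game falls outside the hypotheses of the theorem.

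\appendix
\section*{APPENDIX}

\section{Proofs}\label{app:proofs}

Rounds and payoffs are counted from the history under consideration, and the belief is held fixed once the receiver stops.

\subsubsection*{Proof of Lemma~\ref{le:account}}

(a) If $i\in S$, then $i$'s message is independent of the state given $\bw_S$. Hence $\mu'(\cdot\mid\bw_S)=\mu(\cdot\mid\bw_S)$ almost surely, and $\E[U_S(\mu')]=U_S(\mu)$. Taking $S=N$ and $S=N\setminus\{j\}$ for $j\neq i$ gives the stated expectations. An AoN experiment sends $p_i$ to zero with probability $\ell$ and otherwise leaves the belief unchanged, so $g=\ell p_i(\mu)$.

(b) Apply (a) in each round, conditional on the history, the offers and the receiver's choice. Summing gives
\[
\E\Big[\sum_{t<s}\one_{\{d_t=i\}}\,g_t\Big]=p_i(\mu)-\E[p_i(\mu^s)] .
\]
Let $s\to\infty$, using monotone convergence on the left. The term $\E[p_i(\mu^s)]$ is non-negative. If $\w_i$ is almost surely revealed, it vanishes by bounded convergence. \qed

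\subsubsection*{Proof of Theorem~\ref{thm}}

Call sender $j$ \emph{active} at $\mu$ if $p_j(\mu)\ge c$. At every history, let each active sender make the AoN offer with probability $c/p_j(\mu)$, which has yield $c$. Inactive senders make the AoN offer with probability $0$. By \eqref{eq:key}, an unrevealed sender is active and offers $\lambda_j^*(\mu)$.

The receiver can thus buy an active sender's component at expected cost $p_j(\mu)$. Accordingly, define
\[
W(\mu)=\max\Big\{U(\mu),\ \max_{j\text{ active}}B_j(\mu)\Big\},
\qquad
B_j(\mu)=\E_\mu\big[W\big(\mu(\cdot\mid\w_j)\big)\big]-p_j(\mu).
\]
The recursion ends within $n$ steps, because a sender whose component is known is inactive. Facing any offers, the receiver values stopping at $U(\mu)$ and a consultation at $\E[W(\mu')]-c$, and he takes a best option. He breaks ties in favour of consulting. At regular histories he chooses among tied senders by any given rule. Elsewhere he prefers irregular senders, and then lower indices.

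Three claims complete the proof.

\begin{Claim}\label{cl:receiver}
The receiver's strategy is optimal at every history. If the rivals of some sender $i$ are regular, then $W=R$, and either stopping or a rival's prescribed offer is worth $R$.
\end{Claim}

\noindent\textit{Proof of Claim 1.}
An active sender's prescribed offer is worth $W+(c/p_j)(B_j-W)$, and an inactive sender's is worth $W-c$. Against these offers, the best option is therefore worth exactly $W$. Iterating,
\[
\E\big[W(\mu^{s})-c\min\{s,\tau\}\big]\le W(\mu)
\]
under every receiver strategy, with equality under the given one. Let $s\to\infty$. Since $W$ is bounded and $W\ge U$, no strategy earns more than $W$. The given strategy has $\E[\tau]<\infty$ and stops only where $W=U$, so it earns $W$. Future offers are the prescribed ones whatever is offered today, so his choice is optimal after any current offers.

For the second assertion, use induction on the number of unknown components. The induction hypothesis and Lemma~\ref{le:account}(a) give $B_j=R$ for every active $j$. If some rival $j$ is unrevealed, then she is active, and $R=B_j\ge U_{\{j\}}-p_j\ge U$ by \eqref{eq:key}. So $W=R$, and her offer is worth $R$. Otherwise all rivals are revealed, which covers the base case. Then $R=U_{N\setminus\{i\}}=U$, so $W=R$, and stopping is worth $R$.

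\begin{Claim}\label{cl:sender}
The profile is a terminating equilibrium and satisfies \textup{(i)} and \textup{(ii)}.
\end{Claim}

\noindent\textit{Proof of Claim 2.}
At a regular history, each unrevealed sender's offer is worth $R=W$, and each revealed sender's is worth $R-c$. The receiver therefore consults unrevealed senders until none is left. Every consultation has yield $c$, so Lemma~\ref{le:account}(b) gives $c\E[T_i]=p_i(\mu)$. This proves (i) and (ii).

Now start from a history at which $i$'s rivals are regular, and let $i$ use any strategy. Her rivals remain regular. By Claim~\ref{cl:receiver} and Lemma~\ref{le:account}(a), an offer with yield $g$ is worth $R+g-c$, while some option worth $R$ is always available. Every consulted experiment thus has $g_t\ge c$, and \eqref{eq:account} gives
\[
c\E[T_j]\le p_j(\mu)\qquad\text{for all }j\in N.
\]
This proves termination and bounds $i$'s payoff by $p_i(\mu)/c$.

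If $i$ is regular, her prescribed strategy attains the bound, as shown above. It also does so if she is irregular and active, because she is then consulted until her offer succeeds. While she is irregular and inactive, any offer of hers has $g\le p_i<c$, is rejected, and does not affect play. Her strategy then matters only from the first round in which she is active, and from there it is optimal.

\begin{Claim}\label{cl:lower}
Take any equilibrium and a history from which it terminates, with belief $\mu$. If sender $i$ is unrevealed and her strategy is optimal there, she expects at least $p_i(\mu)/c$.
\end{Claim}

\noindent\textit{Proof of Claim 3.}
Fix $\varepsilon>0$. While unrevealed, let $i$ deviate to the AoN probability $\ell_t=\min\{1,(c+\varepsilon)/p_i(\mu^t)\}$. By \eqref{eq:key},
\[
\ell_t\,\bar v(\tilde\w_i\mid\mu^t)\ \ge\ \ell_t\,p_i(\mu^t)=\min\{p_i(\mu^t),\,c+\varepsilon\}\ >\ c .
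\]
Consulting her once and then stopping is therefore strictly better than stopping now, so the receiver never stops while she is unrevealed. He stops almost surely, so $\w_i$ is almost surely revealed. Her yields never exceed $c+\varepsilon$, and equality in \eqref{eq:account} gives $p_i(\mu)\le(c+\varepsilon)\E[T_i]$. Letting $\varepsilon\to0$ proves the claim.

\medskip
Finally, the public history is independent of the state given $\bw_N$. The receiver's expected payoff from any history is therefore at most
\begin{equation}\label{eq:feasible}
U_N(\mu)-c\sum_{j\in N}\E[T_j].
\end{equation}
Together with Claim~\ref{cl:lower} at the initial history, this gives (iii). \qed

\section{Perpetual Waiting and Off-Path Play}

In this appendix it suffices to check a sender's one-round deviations. If none is profitable at any history, iteration shows that her payoff is at least the expected number of visits in the first $s$ rounds of any deviation, plus a non-negative continuation payoff. Monotone convergence then covers the whole deviation.

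\subsubsection*{Proof of Proposition~\ref{pro:counter}}

Let $c=1$, and let $\w_1,\w_2$ be independent fair coins. The receiver guesses both and earns $16$ for each correct guess. A fair coin is worth $8$ whatever is known about the other, so Assumption~\ref{ass} and \eqref{eq:SU} hold. Theorem~\ref{thm} gives each sender $8$ and the receiver $16$.

Let $\sigma^*$ be the profile of Appendix~\ref{app:proofs}. Here it is a PBE. Every reachable belief is a product measure, so $W=R=U$ at all histories, and $p_i$ changes only when $i$ is consulted. The receiver accepts only yields of at least $1$. An active sender earns $p_i$, which is her upper bound by \eqref{eq:account}, and an inactive sender can never make an acceptable offer.

Now consider a profile that starts with sender 1 as \emph{leader} and sender 2 as \emph{follower}. The leader offers AoN probability $1/2$ and the follower offers AoN probability $0$.
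\begin{itemize}
\item If the leader's prescribed offer is consulted and fails, the roles are swapped.
\item If the follower's prescribed offer is consulted, the roles are kept.
\item After any other consultation, play switches to $\sigma^*$ for good. This covers a success and the acceptance of an unprescribed offer.
\end{itemize}
Until the switch, the belief is the prior. The receiver takes a best option, using the continuation value $22$ before the switch and $U$ after it. His options are worth
\[
\begin{array}{ll}
-1+\tfrac12\cdot24+\tfrac12\cdot22=22 & \text{for the leader's prescribed offer,}\\[2pt]
-1+22=21 & \text{for the follower's prescribed offer,}\\[2pt]
-1+16+g=15+g & \text{for an unprescribed offer with yield } g,\\[2pt]
16 & \text{for stopping.}
\end{array}
\]
Against the prescribed offers, the best option is worth $22$. The verification in Claim~\ref{cl:receiver} shows that his strategy is optimal at every history and earns $22$.

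The payoffs $x$ of the leader and $y$ of the follower satisfy $x=1+\tfrac12y$ and $y=\tfrac12\cdot8+\tfrac12x$. Hence $x=4$ and $y=6$.

Suppose that one sender deviates for one round. Her rival's offer is worth at least $21$, so the receiver does not stop. If he consults the rival, the deviator still expects $x$ as leader or $y$ as follower. If he consults the deviator, then $g\ge6$, and she expects at most $1+(8-g)\le3$. Neither outcome is profitable. The profile is therefore a PBE, with payoffs $4$ and $6$ for the senders and $22$ for the receiver. \qed

\subsubsection*{Proof of Proposition~\ref{pro:pbe}}

(i) Let $\hat W(\mu)$ and $\hat V_i(\mu)$ be the continuation payoffs of the receiver and of sender $i$. They are bounded, by \eqref{eq:feasible} and $\hat W\ge U$.

Suppose that at some belief $\mu$, every option other than $i$'s equilibrium offer is worth strictly less than $\hat W(\mu)$. Let $i$ dilute that offer by sending, with probability $\delta$, a separate blank message instead. Since $M$ is infinite, such a message is available after relabelling. The diluted offer is worth $\hat W(\mu)-\delta c$, and the other options keep their values. For small $\delta>0$ it is accepted, and she earns $\hat V_i(\mu)+\delta$, a contradiction.

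Hence, whatever $i$ offers, the receiver has an option worth $\hat W(\mu)$. Every consultation then raises $\hat W$ by at least $c$ in expectation. As $\hat W$ is bounded, $\E[\tau]<\infty$.

(ii) Let $\hat\sigma$ be the given PBE, and let all players follow it at irregular histories. At regular histories, senders make the offers of Appendix~\ref{app:proofs}. The receiver takes a best option and breaks ties as before. He uses the continuation value $R$ after an AoN experiment and his payoff under $\hat\sigma$ after any other. Prescribed offers keep the history regular. So, as in Claims~\ref{cl:receiver} and~\ref{cl:sender}, his strategy is optimal and the payoffs at regular histories are $R$ and $p_j/c$.

Let $i$ deviate for one round at a regular history with belief $\mu$. If she is not consulted, she expects at most $p_i(\mu)/c$ by Lemma~\ref{le:account}(a). If she is consulted, the receiver expects at least $R(\mu)$, since he had another option worth that much. Each rival $j$ expects at least $\E[p_j(\mu')]/c=p_j(\mu)/c$. This is immediate if $j$ is revealed or the next history is regular, and otherwise it follows from Claim~\ref{cl:lower} applied to $\hat\sigma$. By \eqref{eq:feasible},
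\[
c\E[T_i]\le U_N(\mu)-R(\mu)-\sum_{j\ne i}p_j(\mu)=p_i(\mu).
\]
The profile is thus a PBE.

When at most one sender deviates, each AoN experiment consulted at a regular history has yield at least $c$. By \eqref{eq:account}, play almost surely either stops or passes to $\hat\sigma$, which terminates. So the PBE is terminating. \qed

\end{document}
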